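\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=\textup{(\alph*)}}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\fS{\mathfrak{S}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\sE{\mathsf{E}}
\newcommand\sF{\mathsf{F}}
\newcommand\sK{\mathsf{K}}
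\newcommand\sT{\mathsf{T}}
\newcommand\bE{\mathbf{E}}
\newcommand\bF{\mathbf{F}}
\newcommand\eps{\varepsilon}
\newcommand\bsig{\boldsymbol{\sigma}}
\newcommand\bfeta{\boldsymbol{\eta}}
\newcommand\beps{\boldsymbol{\varepsilon}}
\newcommand\brho{\boldsymbol{\rho}}
\newcommand\md{\textup{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Tensor products of Frobenius Heisenberg module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tensor product of arbitrary derived module categories over the Frobenius Heisenberg categories of a symmetric graded Frobenius superalgebra. Central charges add, and no genericity, finiteness or integrability is assumed. On categories with a weight decomposition, the product is associative and unital up to equivalence, and it lifts the comultiplication of the lattice Heisenberg algebra. As an application, we identify generalized cyclotomic quotients, for all values of the parameters, with tensor products of two cyclotomic quotients.
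\end{abstract}

\subjclass[2020]{Primary 18M05; Secondary 18N25, 17B65}
\keywords{Heisenberg category, Frobenius algebra, tensor product, categorification}

\maketitle

\section{Introduction}

Fix a field $\kk$ of characteristic zero. To a symmetric graded Frobenius superalgebra $A$ and an integer $k$, the central charge, one attaches the \emph{Frobenius Heisenberg category} $\cH_k=\mathcal{H}eis_k(A)$. Khovanov \cite{Kho} introduced the case $A=\kk$, $k=-1$. Cautis and Licata \cite{CL} found a version for zigzag algebras that acts on derived categories of Hilbert schemes, and the general definition was reached in \cite{RS,MS,Bru,Sav1}. Brundan, Savage and Webster \cite{BSW} proved a basis theorem for $\cH_k$ and showed, under a positivity hypothesis on $A$, that its Grothendieck ring is a lattice Heisenberg algebra. These algebras have comultiplications $\delta_{l|m}$, so modules of central charges $l$ and $m$ have a tensor product of central charge $l+m$. Our subject is the same operation for module categories.

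The main tool of \cite{BSW} provides this operation in a special case. It is a monoidal functor from $\cH_{l+m}$ to a localization of the product of $\cH_l$ and $\cH_m$. It can be applied to a pair of module categories only if the difference of the dots in the two factors acts invertibly. This excludes the most natural examples. When $A=\kk$, the category of modules over all symmetric groups cannot be tensored with itself. When the trace of $A$ has nonzero degree, as for zigzag algebras, the dot is nilpotent on every graded module category with finite-dimensional morphism spaces, so no two nontrivial such categories can be tensored.

The main result of this paper removes the restriction. Write $E,F$ for the generating objects and $W_n$ for the affine wreath product algebra acting on $E^n$. Given derived module categories $\cV_1$ over $\cH_l$ and $\cV_2$ over $\cH_m$, we put
\[
\cV_1\circledast\cV_2:=T\md(\cV_1\otimes\cV_2),\qquad
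T:=\bigoplus_{n\ge0}F^n\boxtimes_{W_n}E^n .
\]
We prove that $\cV_1\circledast\cV_2$ is \emph{always} a derived module category over $\cH_{l+m}$, with all higher coherences (Theorem~\ref{main}). The same theorem gives an internal Hom. Suppose that the factors have weight decompositions, as they do for towers of algebras and Hilbert schemes. Then the product is glued from the products of the weight categories, it lifts $\delta_{l|m}$ including the powers of $q$, and it reduces to $\cV_1\otimes\cV_2$ when the difference of the dots is invertible (Theorem~\ref{properties}). It is also associative and unital (Theorem~\ref{assoc}).

We apply this to the generalized cyclotomic quotient $\cH(f|g)$. For a generic pair of polynomials $f,g$, it was identified in \cite[Th.~6.9]{BSW} with the product of two categories of modules over cyclotomic wreath product algebras. We show that, for every pair, its derived category is the $\circledast$-product of these two categories (Theorem~\ref{gcq}). For $A=\kk$, the view of $\cH(f|g)$ as a categorified tensor product goes back to \cite{Web1,BSW2}.

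The problem of tensoring categorical representations originates with Crane and Frenkel \cite{CF}. The shape of our answer is due to Rouquier: objects are pairs $(M,\pi\colon E_2M\to E_1M)$, and $E$ acts by the cone of $\pi$. He has announced an $A_\infty$ construction of this kind for Kac--Moody algebras; see the introduction of \cite{McM}. The idea was carried out by Manion and Rouquier \cite{MR} for the positive half of $\mathfrak{gl}(1|1)$, where there are no dots, and by McMillan \cite{McM} for $\mathfrak{sl}_2$ when one factor categorifies the two-dimensional module. Tensor products of simple Kac--Moody modules were categorified directly by Webster \cite{Web2} and characterized in \cite{LW}, and Moran \cite{Mor} studies related diagram algebras for Frobenius algebras. See also the recent preprint \cite{MT} on tensor products of 2-representations.

Two difficulties have to be overcome. First, the dot relations hold on the cone only up to homotopy. We treat the universal pair of module categories, where the basis theorem forces $\pi$ to be injective. The cone becomes a cokernel, the relations hold strictly, and the higher coherences follow from the vanishing of negative extensions. Second, the inversion relation must be verified without formulas for the cups and caps. We reduce it to the invertibility of a Toeplitz operator, and we find the degree of the symbol of this operator from an Euler characteristic.

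We do not prove the pentagon identity for the associativity equivalence, and we do not construct a braiding.

\section{Derived module categories}\label{sec:dg}

Vector spaces are graded superspaces, and all categories, functors and algebras are enriched in them, with the sign rules of \cite[\S2]{BSW}. Morphisms are homogeneous but need not have degree zero, and we usually omit the shifts $Q$ and $\Pi$. Everything remains valid if the $\Z$-grading is forgotten. Cohomological degree is a separate grading.

A \emph{dg category} means a presentable stable $\infty$-category that is linear over the derived category of vector spaces. Functors between dg categories preserve colimits, and $\otimes$ is their tensor product. Our references for this formalism are \cite[Ch.~4]{Lur} and \cite[Ch.~1]{GR}. For a small linear category $\cC$, let $\widehat\cC$ be the abelian category of presheaves on $\cC$ and $D(\cC)$ its derived category. We identify objects of $\cC$ with the presheaves they represent. A complex is \emph{discrete} if its cohomology is concentrated in degree zero. If a dg category is generated by compact objects whose Hom complexes are discrete, it is the derived category of the linear category that they span.

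Now let $\cC$ be rigid monoidal. Day convolution makes $\widehat\cC$ and $D(\cC)$ monoidal, and tensoring with an object of $\cC$ is exact. A \emph{derived module category} over $\cC$ is a dg category $\cM$ with a linear monoidal functor of $\infty$-categories $\cC\to\End(\cM)$; equivalently, it is a left $D(\cC)$-module. For example, $D(\cP)$ is one for every ordinary module category $\cP$. Discrete algebras, modules and bimodules in $D(\cC)$ are the same as ordinary ones in $\widehat\cC$. For a discrete algebra $T$ we use the following standard facts.
\begin{itemize}
\item The forgetful functor $U\colon T\md(\cM)\to\cM$ is conservative and preserves limits and colimits. Its left adjoint is the free module functor $\sT$. Moreover, $T\md(\cM)=T\md(D(\cC))\otimes_{D(\cC)}\cM$.
\item The category $T\md(D(\cC))$ is the derived category of $T\md(\widehat\cC)$, in which the modules $\sT L$, $L\in\cC$, are compact projective generators.
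\item The endofunctors of $T\md(D(\cC))$ that commute with the right action of $\cC$ are the $T$-bimodules in $D(\cC)$. They act on $T\md(\cM)$ for every $\cM$. Since $\cC$ is rigid, the left adjoint of such an endofunctor, if it exists, is again one.
\end{itemize}

\section{The Frobenius Heisenberg category}

Let the trace of $A$ be even of degree $-2d$. Let $B$ be a homogeneous basis of $A$ with dual basis $\{b^\vee\}$. Put $\tau=\sum_{b\in B}b\otimes b^\vee$ and $R=A[x]$, where $\deg x=2d$. We write $E=\;\uparrow$ and $F=\;\downarrow$, denote the tensor product by juxtaposition, and number strands from left to right. The facts we need about $\cH_k$ are in \cite[\S\S4--5 and Th.~7.2]{BSW}; see also \cite{Sav1,Sav2}.

\smallskip\noindent(H1)
The algebra $R$ acts on $E$ by tokens and dots. The crossing $s\in\End(EE)$ satisfies the Coxeter relations, tokens slide through it, and
\begin{equation}\label{slide}
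s\circ xE-Ex\circ s=\tau=xE\circ s-s\circ Ex.
\end{equation}
These relations define the algebra $W_n=\bigoplus_{w\in\fS_n}R^{\otimes n}w=\bigoplus_{w\in\fS_n}wR^{\otimes n}$. Moving $w$ past an element of $R^{\otimes n}$ permutes its tensor factors, up to terms with fewer dots and with permutations smaller in the Bruhat order.

\smallskip\noindent(H2)
There is an adjunction $\eta\colon\one\to EF$, $\eps\colon FE\to\one$, of degrees $-kd$ and $kd$. Let $\sigma=\eps EF\circ FsF\circ FE\eta$. With $b\in B$ and $0\le j<|k|$, the following morphism is invertible:
\begin{equation}\label{rho}
\rho=\begin{cases}
[\,\sigma,\ (x^jb)F\circ\eta\,]\colon FE\oplus\one^{\oplus k\dim A}\to EF&\text{if }k\ge0,\\
[\,\sigma,\ \eps\circ F(x^jb)\,]^{t}\colon FE\to EF\oplus\one^{\oplus(-k\dim A)}&\text{if }k\le0.
\end{cases}
\end{equation}
Together, (H1) and (H2) are a presentation of $\cH_k$.

\smallskip\noindent(H3)
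There is a second adjunction $\eta'\colon\one\to FE$, $\eps'\colon EF\to\one$, of degrees $kd$ and $-kd$. Both adjunctions give the same mate $h^*$ of a morphism $h$. If $\sigma'=\eps'FE\circ Es^*E\circ EF\eta'$, then $\sigma\sigma'-1$ and $\sigma'\sigma-1$ factor through sums of copies of $\one$.

\smallskip\noindent(H4)
The algebra $\Lambda_k=\End(\one)$ is free supercommutative. We have $\End(E^n)=\Lambda_k\otimes W_n$, with $\Lambda_k$ placed on either side, and $\Hom(E^n,E^{n'})=0$ for $n\ne n'$.
\smallskip

The composite of the symmetries $*$ and $\Omega_k$ of \cite{BSW} is an isomorphism $\varpi\colon\cH_k^{\mathrm{rev}}\to\cH_{-k}$. It fixes $E$, $F$ and $R$, negates $s$, and exchanges the two adjunctions up to sign. The presentation above is the image under $\varpi$ of the one in \cite{BSW}. In addition, (H1)--(H4) are preserved if we read all words from right to left, exchange $E$ with $F$, and replace $A,s$ by $A^{\mathrm{op}},s^*$. We call this \emph{mirror symmetry}.

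If two words $X,X'$ in $E,F$ differ by a permutation of their letters, then (H2) gives
\begin{equation}\label{reorder}
X\oplus Y\cong X'\oplus Y',\quad\text{where $Y,Y'$ are sums of shorter words.}
\end{equation}
Hence a property of objects that passes to sums and summands need only be checked on the words $F^pE^t$.

The presheaf $E^aF^b$ is a $(W_a,W_b)$-bimodule, with $W_b$ acting by mates. Let $J_{a,b}$ be the sub-bimodule generated by the image of $E^{a-1}\eta F^{b-1}$, with $J_{a,b}=0$ if $ab=0$. Put $\overline{E^aF^b}=E^aF^b/J_{a,b}$. Such quotients by diagrams containing a cup are familiar as standard modules for triangular decompositions \cite{BS}.

\begin{lem}\label{cups}
Let $c\in\fS_{a+1}$ be the cycle taking the last strand to the first position.
\begin{enumerate}
\item The values of the presheaf $\overline{E^aF^b}$ are projective $W_b$-modules.
\item For $b\ge1$, the morphism $cF^b\circ E^a\eta F^{b-1}$ induces an exact sequence
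\[
0\to\overline{E^aF^{b-1}}\otimes_{W_{b-1}}W_b\to E\,\overline{E^aF^b}\to\overline{E^{a+1}F^b}\to0.
\]
\item The morphisms $(Fr\circ\eta')F^b$, $r\in R$, and $\sigma F^b$ induce an exact sequence
\[
0\to R\otimes F^b\to F\,\overline{EF^b}\to\overline{EF^{b+1}}\to0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{reorder}, we may check (a) and (b) at the objects $F^pE^t$. The adjunction $(\eta,\eps)$ gives
\[
\Hom(F^pE^t,E^aF^b)\cong\Hom(E^tE^b,E^pE^a).
\]
This is zero unless $t+b=p+a=:N$, and then it is $\Lambda_k\otimes W_N$. We place $\Lambda_k$ on the left and omit it. The algebras $W_a$ and $W_b$ act by left and right multiplication on the last $a$ and the last $b$ strands, and $E^{a-1}\eta F^{b-1}$ becomes the inclusion $W_{N-1}\subset W_N$.

Let $\Omega=\fS_a\fS_{N-1}\fS_b$. It consists of the permutations taking one of the last $b$ positions to one of the last $a$ positions. By the rank criterion for the Bruhat order, $\Omega$ is a lower set. So (H1) shows that the value of $J_{a,b}$ is $\bigoplus_{w\in\Omega}wR^{\otimes N}$. The right $W_b$-module $W_N$ is the direct sum of the free modules $wR^{\otimes t}W_b$, over the minimal representatives $w$ of $\fS_N/\fS_b$. The value of $J_{a,b}$ is the sum of those with $w\in\Omega$. This proves (a).

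For (b), the value of $E\,\overline{E^aF^b}$ at $F^pE^t$ is that of $\overline{E^aF^b}$ at $F^{p+1}E^t$, so now $N=p+1+a$. The first map is induced by $h\otimes h'\mapsto chh'$ for $h\in W_{N-1}$ and $h'\in W_b$, with $c$ acting on the last $a+1$ strands. Let $w'\in\fS_{N-1}$ run over the permutations outside the analogue of $\Omega$, and let $v$ run over representatives of $\fS_{b-1}\backslash\fS_b$. Then $cw'v$ runs, without repetition, over the permutations outside $\Omega$ that take one of the last $b$ positions to position $p+1$. Filtering by the number of dots gives (b).

For (c), take $b=0$ first. Exactness on the left follows from (b) and $\varpi$. By (H4), $J_{1,1}$ is the sum of the images of all morphisms $\one\to EF$, and the image of $R\otimes\one$ is the sum of the images of all morphisms $\one\to FE$. By (H3), $\sigma$ induces an isomorphism between the two quotients. This settles $b=0$.

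Tensoring this sequence with $F^b$, it remains to show that $\sigma F^b$ maps $FJ_{1,b}$ isomorphically onto $J_{1,b+1}/J_{1,1}F^b$. By (b),
\[
FJ_{1,b}=F^b\otimes_{W_{b-1}}W_b,\qquad
J_{1,b+1}/J_{1,1}F^b=F^b\otimes_{W_b}\big(W_{b+1}/(W_b\otimes R)\big).
\]
Since $\sigma F\circ F\eta=Es^*\circ\eta F$, the map in question is induced by
\[
W_b\otimes_{W_{b-1}}W_b\to W_{b+1}/(W_b\otimes R),\qquad h\otimes h'\mapsto hs_bh'.
\]
This is bijective by (H1) and the decomposition $\fS_{b+1}=\fS_b\sqcup\fS_bs_b\fS_b$.
\end{proof}

Apply mirror symmetry, and then $\varpi$, to the case $a=0$. We find that the values of $E^b$ are projective left $W_b$-modules, and that $E^b\eta$ and $\eta'E^b$ induce injections
\begin{equation}\label{inj}
W_{b+1}\otimes_{W_b}E^b\hookrightarrow E^{b+1}F,\qquad
W_{b+1}\otimes_{W_b}E^b\hookrightarrow FE^{b+1}.
\end{equation}
Here $W_b$ sits on the first and on the last $b$ strands, respectively.

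The next lemma supplies all the coherence that we need. We use boldface for the image of a word.

\begin{lem}\label{lift}
Let $\cC$ and $T$ be as in Section~\ref{sec:dg}. Suppose given a monoidal functor from $\cH_k$ to the homotopy category of $T$-bimodules such that every $\bE^n$ is discrete. Then it lifts, uniquely up to equivalence, to a monoidal functor of $\infty$-categories.
\end{lem}

\begin{proof}
The functor $\bE$ is right t-exact, so its right adjoint $\bF$ is left t-exact. Thus $\bF^p\bE^t$ has no cohomology in negative degrees. By \eqref{reorder}, the same holds for every word. Hence $\Ext^i(\mathbf X,\mathbf Y)=\Ext^i(T,\mathbf X^*\mathbf Y)=0$ for $i<0$.

Let $\mathcal E$ be the full monoidal subcategory on the images of the words. Truncating its Hom complexes to degrees $\le0$ gives monoidal functors $H^0(\mathcal E)\leftarrow\tau^{\le0}\mathcal E\to\mathcal E$, and the first is an equivalence. This gives a lift. Every lift factors through $\tau^{\le0}\mathcal E$, because the Hom complexes of $\cH_k$ are discrete. This gives uniqueness.
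\end{proof}

\section{The lax center}

Fix $l,m\in\Z$, and put $k=l+m$ and $\cB=\cH_l\boxtimes\cH_m$. Using $\varpi$, we regard the second factor as a copy of $\cH_{-m}$ acting on the right. So we write the action of $\cB$ on an object $M$ as $XMY$, with $X\in\cH_l$ and $Y\in\cH_{-m}$. Note that the crossing of $\cH_m$ is then $-Ms$.

\begin{defin}
Let $T_n=F^n\boxtimes_{W_n}E^n\in\widehat\cB$ be the quotient of $Q^{nld}F^n\boxtimes E^n$ by the images of $h^*\boxtimes1-1\boxtimes h$, $h\in W_n$. Concatenation makes $T=\bigoplus_{n\ge0}T_n$ an algebra. The \emph{lax center} of a derived $\cB$-module category $\cM$ is $\cZ(\cM)=T\md(\cM)$.
\end{defin}

By Lemma~\ref{cups}(a), the tensor product defining $T_n$ agrees with the derived one. Until Theorem~\ref{main}, \emph{module} means $T$-module in $\widehat\cB$, and $P=\sT\one$ is the free module of rank one. Since $W_n$ is generated by dots, tokens and crossings, $T$ is generated by $F\boxtimes E$, with relations coming from $W_1$ and $W_2$. By adjunction, a module is therefore an object $M$ with a degree zero morphism $\pi\colon ME\to EM$ such that
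\begin{equation}\label{wall}
\pi\circ Mr=rM\circ\pi\quad(r\in R),\qquad
E\pi\circ\pi E\circ Ms=sM\circ E\pi\circ\pi E.
\end{equation}
One may think of $M$ as a wall that upward strands can cross from right to left. The same structure is recorded by the mate $\bar\pi\colon FM\to MF$, which satisfies
\begin{equation}\label{mate}
E\bar\pi\circ\eta M=\pi F\circ M\eta,\qquad M\eps\circ\bar\pi E=\eps M\circ F\pi.
\end{equation}
Mirror symmetry exchanges the two sides of the wall, and it exchanges $\pi$ with $\bar\pi$.

Call $(M,\pi)$ a \emph{weak module} if \eqref{wall} holds with $r$ restricted to $A$. By the braid relation, $EM$ and $ME$ are then weak modules, with structure maps
\begin{equation}\label{structure}
\begin{aligned}
\pi_{EM}&=sM\circ E\pi,&\qquad\pi_{ME}&=\pi E\circ Ms,\\
\bar\pi_{EM}&=E\bar\pi\circ\sigma M,&\bar\pi_{ME}&=M\sigma\circ\bar\pi E.
\end{aligned}
\end{equation}
The second line follows from the first by \eqref{mate}. By \eqref{wall}, $\pi\colon ME\to EM$ is a morphism of weak modules. So we have weak modules
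\[
\sE M=\coker\pi,\qquad\sK M=\ker\pi,
\]
and their mirror images $\sF M=\coker\bar\pi$ and $\sK'M=\ker\bar\pi$.

\begin{lem}\label{hecke}
If $M$ is a module, then so is $\sE M$. The action of $W_n$ on $E^nM$ descends to an action on $\sE^nM$ by module endomorphisms.
\end{lem}

\begin{proof}
By \eqref{slide}, moving a dot on either strand past $\pi_{EM}$ introduces the error $\pm\tau M\circ E\pi$. By \eqref{wall}, this error factors through $E\pi$, so it vanishes in $E\,\sE M$. Hence $\sE M$ is a module and $R$ acts on it by module endomorphisms. Next, $\sE^2M$ is the quotient of $EEM$ by the images of $E\pi$ and $sM\circ E\pi$. These are exchanged by $sM$, which is an endomorphism of the weak module $EEM$ by the braid relation. The relations of $W_n$ are inherited from $E^nM$.
\end{proof}

The functor $\sE$ preserves colimits and commutes with the right action of $\cB$. So it is given by the bimodule $\sE T$. Let $\bE$ denote this bimodule viewed in $D(\cB)$, that is, the left derived functor of $\sE$.

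\begin{lem}\label{acyclic}
For $a\ge0$ we have $\sE^aP=\bigoplus_b\overline{E^aF^b}\boxtimes_{W_b}E^b$, and the structure map $\pi$ of this module is injective.
\end{lem}

\begin{proof}
We use induction on $a$. The structure map of $P$ is given by $\eta$, and that of $\sE^aP$ is induced by $cP\circ E^a\pi$. So its $b$-th component is obtained by applying the exact functor $-\boxtimes_{W_b}E^b$ to the first map of Lemma~\ref{cups}(b). That lemma gives the injectivity and the formula for $a+1$.
\end{proof}

For a weak module $M$, let $C(M)$ be the complex $ME\xrightarrow{\pi}EM$ in degrees $-1$ and $0$. The functor $C$ is exact, and we write $C^n(M)$ for the total complex of its $n$-th iterate. Thus $C^2(M)$ is
\[
MEE\xrightarrow{(\pi E\circ Ms,\;-\pi E)}E(ME)\oplus(EM)E\xrightarrow{(E\pi,\;sM\circ E\pi)}EEM.
\]
Let $s$ act on this complex by $-Ms$ on the left, by exchanging the two middle terms, and by $sM$ on the right. This is a chain map of weak modules. It generates an action of $A^{\otimes n}\rtimes\fS_n$ on $C^n(M)$, which permutes the $2^n$ summands as in the tensor power of a complex. The term in degree $-r$ is induced from the subgroup $\fS_{n-r}\times\fS_r$, acting on $E^{n-r}ME^r$ by the crossings of $\cH_l$ and $\cH_m$.

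\begin{lem}\label{koszul}
The following hold.
\begin{enumerate}
\item The complex $C^n(T)$ is an $A^{\otimes n}\rtimes\fS_n$-equivariant resolution of $\sE^nT$ by free right $T$-modules. The bimodule $\bE^n$ is discrete and equal to $\sE^nT$.
\item For a module $M$, we have $H^{-1}(\bE M)=\sK M$. An element $r\in R$ acts on $\sK M$ by $Mr$, and $s$ acts on $H^{-2}(\bE^2M)=\sK^2M$ by $-Ms$.
\item Apply $\bE$ to the triangle $\sK M[1]\to\bE M\to\sE M$. The resulting composite
\[
\sE\sK M\to H^{-1}(\bE^2M)\xrightarrow{s}H^{-1}(\bE^2M)\to\sK\sE M
\]
is induced, up to a universal sign, by the identity of $EME$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{acyclic}, $C(\sE^aT)\to\sE^{a+1}T$ is a quasi-isomorphism. The first claim of (a) follows by induction. If $P_\bullet\to M$ is a projective resolution, we obtain equivariant quasi-isomorphisms $\sE^nP_\bullet\leftarrow C^n(P_\bullet)\to C^n(M)$ of complexes of weak modules. So $C^n$ computes $\bE^n$. Since $R$ acts termwise on $C(M)$, this gives (b) and the rest of (a). In (c), the first map is induced by the inclusion of the summand $E(ME)$, and the last by the projection to $(EM)E$. The crossing exchanges these two summands.
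\end{proof}

\begin{lem}\label{adj}
On modules, $\sF$ is left adjoint to $\sK$, and $\sE$ is left adjoint to $\sK'$. Both units are induced by $\eta'$.
\end{lem}

\begin{proof}
By mirror symmetry it suffices to treat the first pair. Let $M,N$ be modules. Morphisms $f\colon MF\to N$ in $\widehat\cB$ correspond to morphisms $g=fE\circ M\eta'\colon M\to NE$. Put
\[
\alpha=gF\circ\bar\pi_M\colon FM\to NEF,\qquad\beta=\bar\pi_NE\circ Fg\colon FM\to NFE.
\]
By \eqref{mate}, $N\eps\circ\beta$ is the transpose of $\pi_N\circ g$. Also $N\eps'\circ\alpha=f\circ\bar\pi_M$. Using (H4), \eqref{wall} and \eqref{structure}, we see that $g$ is a module map $M\to\sK N$ if and only if
\begin{equation}\label{condg}
\text{every morphism $FE\to\one$ annihilates $\beta$, and }\alpha=N\sigma\circ\beta.
\end{equation}
The structure map of $\sF M$ is induced by $Ms^*\circ\bar\pi_MF$. So $f$ induces a module map $\sF M\to N$ if and only if $f\circ\bar\pi_M=0$ and $\bar\pi_N\circ Ff=fF\circ Ms^*\circ\bar\pi_MF$. Transposing the last equation with $\eta'$, these conditions become
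\begin{equation}\label{condf}
\text{every morphism $EF\to\one$ annihilates $\alpha$, and }\beta=N\sigma'\circ\alpha.
\end{equation}
Conditions \eqref{condg} and \eqref{condf} are equivalent by (H3).
\end{proof}

Let $\bF=Q^{-ld}\,L\sF[-1]$, where $L\sF$ is the left derived functor of $\sF$. The grading shift gives the unit of the first adjunction in Lemma~\ref{adj} the degree $-kd$.

\begin{prop}\label{biadj}
The bimodule $\bF$ is left and right adjoint to $\bE$, by adjunctions extending those of Lemma~\ref{adj}. The mate of $r\in R$ acts on $\bF$ through $r^*$. There are exact triangles
\begin{equation}\label{triangles}
\bF\,\sT L\to\sT(FL)\to\sT(LF),\qquad\sT(LE)\to\sT(EL)\to\bE\,\sT L,
\end{equation}
natural in $L\in\cB$ and compatible with $R$.
\end{prop}

\begin{proof}
We have $U\bE=C$. Hence $\bE$ preserves limits, so it has a left adjoint $\bF_0$, which is a bimodule. The map $\RHom(L,ME)\to\RHom(L,EM)$ given by $\pi$ is represented by a morphism $\phi\colon\sT(FL)\to\sT(LF)$, and $\bF_0\sT L$ is the fiber of $\phi$. Explicitly, $\phi$ is induced by $FL\eta'\colon FL\to F(LF)E$. For $L=\one$, its components are obtained by applying the exact functors $F^{b+1}\boxtimes_{W_{b+1}}-$ to the second map in \eqref{inj}. So $\phi$ is injective, and $\bF_0[1]$ is discrete.

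The right exact functor defined by $\bF_0[1]$ is left adjoint to $H^{-1}\bE=\sK$. By Lemma~\ref{adj} it is $\sF$, compatibly with the right action of $\cB$. Hence $\bF_0\cong\bF$. The description of mates follows from Lemma~\ref{koszul}(b) and (H3). The remaining claims are mirror images of these.
\end{proof}

\section{Inversion theorem}

Let $\bfeta\colon T\to\bE\bF$, $\beps\colon\bF\bE\to T$ and $\bfeta'\colon T\to\bF\bE$ be the adjunction morphisms of Proposition~\ref{biadj}. By Lemmas~\ref{hecke} and~\ref{koszul}(a), the algebra $W_n$ acts on $\bE^n$. So the formulas of (H2) define morphisms $\bsig$ and $\brho$ in the homotopy category of bimodules. To show that $\brho$ is invertible, it suffices to evaluate it on $P$.

We have $\bE P=\sE P$ and $\bF P=\sF P[-1]$. So $\bF\bE P$ and $\bE\bF P$ have cohomology only in degrees $0$ and $1$, and $\bsig$ induces maps
\[
H^0(\bsig)\colon\sK'\sE P\to\sK\sF P,\qquad H^1(\bsig)\colon\sF\sE P\to\sE\sF P.
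\]

\begin{lem}\label{H1}
The map $H^1(\bsig)$ is an isomorphism.
\end{lem}

\begin{proof}
By \eqref{structure}, $\sF\sE P$ is the quotient of $EPF$ by the images of $\pi F$ and $E\bar\pi\circ\sigma P$. The presheaf $EF$ is the sum of $J_{1,1}$ and the image of $\sigma$. By \eqref{mate}, $E\bar\pi$ maps $J_{1,1}P$ into the image of $\pi F$. So $\sF\sE P$ is the quotient of $EPF$ by the images of $\pi F$ and $E\bar\pi$. By mirror symmetry, so is $\sE\sF P$.

The transpose of $\bsig$ is $s\bF\circ\bE\bfeta$. Hence the transpose of $H^1(\bsig)$ under Lemma~\ref{adj} is the composite $\sE P\to\sE\sK\sF P\to\sK\sE\sF P$. The first map is induced by $EP\eta'$, and the second is that of Lemma~\ref{koszul}(c) for $M=\sF P$. Transposing back with $\eps'$, we find that $H^1(\bsig)$ is induced, up to sign, by the identity of $EPF$.
\end{proof}

\begin{lem}\label{H0}
The morphisms $\bF r\circ\bfeta'$ and $r\bF\circ\bfeta$, $r\in R$, define isomorphisms $R\otimes P\cong\sK'\sE P$ and $R\otimes P\cong\sK\sF P$. Under them, the actions of $R$ on $\bE$ and on $\bF$ become left and right multiplication on $R$.
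\end{lem}

\begin{proof}
By \eqref{structure} and Lemma~\ref{acyclic}, the $b$-th component of $\bar\pi_{\sE P}$ is the composite
\[
F\,\overline{EF^b}\boxtimes_{W_b}E^b\longrightarrow\overline{EF^{b+1}}\boxtimes_{W_b}E^b\longrightarrow\overline{EF^{b+1}}\boxtimes_{W_{b+1}}E^{b+1}F,
\]
induced by $\sigma F^b$ and $E^b\eta$. The second map is injective, by \eqref{inj} and Lemma~\ref{cups}(a). The first has kernel $R\otimes F^b\boxtimes_{W_b}E^b$, by Lemma~\ref{cups}(c). This gives the first isomorphism. The rest follows from mirror symmetry and the fact that $R$ slides around $\eta'$.
\end{proof}

\begin{prop}\label{inversion}
The morphism $\brho$ is invertible.
\end{prop}

\begin{proof}
We may forget the $\Z$-grading and assume that $\kk$ is algebraically closed. By (H4), $\RHom(P,P)$ is the free supercommutative algebra $\Lambda=\Lambda_l\otimes\Lambda_{-m}$. Put $A_\Lambda=A\otimes\Lambda$.

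\emph{Step 1: the cone is a Toeplitz complex.} By Lemma~\ref{H0}, $H^0(\bsig)$ amounts to an even $\Lambda$-linear endomorphism $S$ of $A_\Lambda[x]$. Since tokens slide through crossings, $S$ is a map of $A$-bimodules. Taking mates in \eqref{slide} gives
\[
\bsig\circ\bF x-x\bF\circ\bsig=\sum_{b\in B}\pm(b^\vee\bF\circ\bfeta)\circ(\beps\circ\bF b).
\]
So $\partial(r):=S(xr)-xS(r)$ lies in $A_\Lambda$. Up to sign, its coordinates in the basis $\{b^\vee\}$ are the values on $r$ of the caps $\beps\circ\bF b$. The map
\[
A_\Lambda[x]\to A_\Lambda(\!(x^{-1})\!),\qquad r\mapsto S(r)+\sum_{j\ge0}\partial(x^jr)\,x^{-j-1}
\]
commutes with $x$ and with both actions of $A$. It is therefore multiplication by an even central Laurent series $\theta$. Comparing with \eqref{rho} and using Lemma~\ref{H1}, we see for either sign of $k$ that the cone of $\brho$ on $P$ is $P\otimes_\Lambda G$. Here $G$ is the complex of free $\Lambda$-modules
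\[
G=\Big[A_\Lambda[x]\xrightarrow{\ \theta\ }A_\Lambda(\!(x^{-1})\!)\big/x^{k-1}A_\Lambda[\![x^{-1}]\!]\Big]
\]
in degrees $-1$ and $0$. Let $e$ be a primitive even central idempotent of $A$. We must show that $eG$ is acyclic.

\emph{Step 2: $eG$ is perfect, of Euler characteristic zero.} A subscript $e$ will denote the summand cut out by $e$. The object $P\otimes_\Lambda eG$ is the cone of the component of $\brho$ relating $\bF_e\bE_eP$, $\bE_e\bF_eP$ and $|k|\dim eA$ copies of $P$. It is compact by \eqref{triangles}. The functor $P\otimes_\Lambda-$ is fully faithful and preserves colimits, so $eG$ is a perfect complex of $\Lambda$-modules.

Each of $\cH_l$ and $\cH_m$ acts on the finite-dimensional projective modules over a tower of cyclotomic wreath product algebras \cite[\S6]{BSW}. For $L$ in the Karoubi envelope of $\cB$, let $\mu(L)$ be the dimension of the module obtained by applying $L$ to the product of the two one-dimensional vacuum modules. The functor $M\mapsto M/T_{>0}M$ sends $\sT L$ to $L$. So we obtain an additive function $\mu$ on compact complexes of modules, with $\mu(\sT L)=\mu(L)$ and $\mu(P)=1$. By \eqref{triangles}, and then \eqref{rho} for $\cH_l$ and $\cH_{-m}$,
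\begin{align*}
\mu(\bE_e\bF_eP)-\mu(\bF_e\bE_eP)
&=\mu(E_eF_e\boxtimes\one)-\mu(F_eE_e\boxtimes\one)\\
&\quad+\mu(\one\boxtimes F_eE_e)-\mu(\one\boxtimes E_eF_e)=(l+m)\dim eA.
\end{align*}
Thus $\mu(P\otimes_\Lambda eG)=0$. Finitely generated projective $\Lambda$-modules are stably free, as one sees by reducing to finitely many generators and killing the odd ones. Hence $eG\otimes_\Lambda K$ has Euler characteristic zero for every homomorphism from $\Lambda$ to a field $K$. Here dimensions are counted without regard to parity.

\emph{Step 3: the fibers vanish.} Fix such a homomorphism. The even center of $eA$ is a local ring with nilpotent radical $\mathfrak m$ and residue field $\kk$. Let $\bar\theta\in K(\!(x^{-1})\!)$ be the reduction of $e\theta$. Filtering by powers of $\mathfrak m$ exhibits $eG\otimes_\Lambda K$ as an iterated extension of $\dim eA$ copies of
\[
\bar G=\Big[K[x]\xrightarrow{\ \bar\theta\ }K(\!(x^{-1})\!)\big/x^{k-1}K[\![x^{-1}]\!]\Big].
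\]
The space $H^0(\bar G)$ is a quotient of the finite-dimensional space $H^0(eG\otimes_\Lambda K)$. So $\bar\theta\ne0$. If $\bar\theta$ has degree $k'$, then by triangularity $\bar G$ has Euler characteristic $k'-k$, and it is acyclic when $k'=k$. Step~2 forces $k'=k$. So all fibers of the perfect complex $eG$ vanish, and $eG$ is acyclic by Nakayama's lemma.
\end{proof}

\begin{theo}\label{main}
Let $\cM$ be any derived module category over $\cH_l\boxtimes\cH_m$. Then $\cZ(\cM)$ is a derived module category over $\cH_{l+m}$, naturally in $\cM$. The objects $E,F$ act by functors $\bE,\bF$ that fit into exact triangles
\begin{equation}\label{cone}
ME\xrightarrow{\pi}EM\xrightarrow{\kappa}U\bE M,\qquad U\bF M\to FM\xrightarrow{\bar\pi}MF.
\end{equation}
\end{theo}

\begin{proof}
Lemmas~\ref{hecke} and~\ref{koszul}(a) and Propositions~\ref{biadj} and~\ref{inversion} verify the presentation (H1)--(H2). So we have a monoidal functor from $\cH_k$ to the homotopy category of $T$-bimodules, and it lifts by Lemma~\ref{lift}. These bimodules act on $\cZ(\cM)$. The triangles are obtained by applying $-\otimes_TM$ to the resolution $C(T)$ and its mirror image.
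\end{proof}

Other statements pass from the universal case to $\cM$ in the same way. The triangles \eqref{triangles} exist for all $L\in\cM$. In the homotopy category, the map $E^nM\to U\bE^nM$ is $W_n$-equivariant, and
\begin{equation}\label{kappa}
\pi_{\bE M}\circ\kappa E=E\kappa\circ sM\circ E\pi.
\end{equation}

\begin{rem}
If $\cV$ and $\cV'$ have central charges $j$ and $l$, then the dg category of functors $\cV\to\cV'$ has a left action of $\cH_l$ and a right action of $\cH_j$. Its lax center is an internal Hom, of central charge $l-j$.
\end{rem}

\section{Tensor products}

\begin{defin}
The \emph{tensor product} of derived module categories $\cV_1$ over $\cH_l$ and $\cV_2$ over $\cH_m$ is the derived $\cH_{l+m}$-module category $\cV_1\circledast\cV_2=\cZ(\cV_1\otimes\cV_2)$.
\end{defin}

A module category is \emph{weighted} if it comes with a decomposition $\cV=\bigoplus_{n\in\Z}\cV^{(n)}$ such that $E$ raises and $F$ lowers the weight $n$ by one. The sum of $\Z$ copies of any module category can be weighted. If $\cV_1$ and $\cV_2$ are weighted, then $T_n$ changes the pair of weights $(n_1,n_2)$ by $(-n,n)$. So $\cV_1\circledast\cV_2$ is weighted by $n_1+n_2$. We normalize the forgetful functor by setting $U^\sharp=Q^{-ldn_2}U[-n_2]$ on the component of weight $(n_1,n_2)$.

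Fix a homogeneous idempotent $e\in A$. Let $H_n^+$ be the summand of $E^n$ cut out by $e^{\otimes n}$ and the symmetrizer of $\fS_n$, and let $H_n^-=(H_n^+)^*$.

\begin{theo}\label{properties}
Let $\cV_1$ and $\cV_2$ be weighted.
\begin{enumerate}
\item The functor $\sT$ is fully faithful on each $\cV_1^{(n_1)}\otimes\cV_2^{(n_2)}$. The images are semiorthogonal and generate $\cV_1\circledast\cV_2$. If both factors are compactly generated, then $\sT$ induces an isomorphism between the Grothendieck groups of compact objects of $\cV_1\otimes\cV_2$ and $\cV_1\circledast\cV_2$.
\item For $M\in\cV_1\circledast\cV_2$, the objects $U^\sharp H_n^+M$ and $U^\sharp H_n^-M$ have natural filtrations whose subquotients, for $0\le r\le n$, are respectively
\[
Q^{-lrd}(H^+_{n-r}\boxtimes H^+_r)\,U^\sharp M\qquad\text{and}\qquad Q^{m(n-r)d}(H^-_{n-r}\boxtimes H^-_r)\,U^\sharp M.
\]
\item If $x\boxtimes1-1\boxtimes x$ acts invertibly on the endofunctor $E\boxtimes E$ of $\cV_1\otimes\cV_2$, then $U^\sharp$ is an equivalence.
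\end{enumerate}
\end{theo}

The formulas in (b) are exactly those for $\delta_{l|m}$ in \cite[Th.~5.15 and \S9]{BSW}.

\begin{proof}
(a) We have $\RHom(\sT L,\sT L')=\RHom(L,\bigoplus_nT_nL')$. Comparing weights gives full faithfulness and semiorthogonality. The images generate because $U$ is conservative. In the compactly generated case, the compact objects in the images generate a triangulated category with a semiorthogonal decomposition into idempotent complete pieces. This category is idempotent complete, so it contains all compact objects. Now use additivity of $K_0$.

(b) Apply the idempotent defining $H_n^+$ to the resolution in Lemma~\ref{koszul}(a). By Frobenius reciprocity, its term in degree $-r$ becomes $(H^+_{n-r}\boxtimes H^+_r)T$. Tensoring with $M$ and passing from $U$ to $U^\sharp$ gives the first filtration.

For the second we use the mirror resolution. By Lemmas~\ref{koszul}(b) and~\ref{adj}, the mate of $s$ acts on $\sF^2M$ by $-Ms^*$. This is the negative of the crossing of the mirror construction. So it acts on the extreme terms $FFM$ and $MFF$ by the downward crossings of $\cH_l$ and $\cH_m$, and the same argument applies. As for the shifts, $\bar\pi$ has degree $kd$, so the two terms of $U\bF M$ are $Q^{md}FM$ and $Q^{-ld}MF[-1]$. Passing to $U^\sharp$ removes both shifts from the second term.

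(c) Taking mates in the first factor, we see that the difference of the dots is also invertible on $F\boxtimes E$. So the resultant $\prod_{i,j=1}^n(x_i^*\boxtimes1-1\boxtimes x_j)$ acts invertibly on $F^n\boxtimes E^n$. Symmetric polynomials are central in $W_n$. Hence the resultant acts invertibly on the bar complex that computes the action of $T_n$. For $n>0$, it acts by zero on $T_n$ itself. So $T_n$ acts by zero on $\cV_1\otimes\cV_2$ for $n>0$.
\end{proof}

\section{Associativity theorem}

Let $\mathcal{T}riv$ be the derived category of vector spaces, placed in weight zero, on which $\cH_0$ acts with $E=F=0$.

\begin{theo}\label{assoc}
For weighted derived module categories of any central charges, there are natural equivalences of module categories
\[
(\cV_1\circledast\cV_2)\circledast\cV_3\simeq\cV_1\circledast(\cV_2\circledast\cV_3),\qquad
\cV\circledast\mathcal{T}riv\simeq\cV\simeq\mathcal{T}riv\circledast\cV.
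\]
\end{theo}

\begin{proof}
Labeling the regions of diagrams by integers turns $\cH_j$ into a 2-category. Its derived category $\cD_j$ is monoidal, and weighted module categories are left $\cD_j$-modules. Section~\ref{sec:dg} and Lemma~\ref{lift} apply unchanged in this setting. The lax center commutes with base change. So it suffices to treat the regular modules $\cD_j$, by equivalences that commute with the right actions. Operations depending only on the weights, which are the labels of the leftmost regions, commute with these right actions.

On either product with $\mathcal{T}riv$, the algebra $T$ acts as the identity, and only one term of $C^n$ survives. It identifies $U^\sharp\bE^n$ with $E^nU^\sharp$, compatibly with $R$ and $s$. By the presentation (H1)--(H2), these data determine the action in the homotopy category. Lemma~\ref{lift} now gives the unit equivalences.

Let $\cD$ be the tensor product of the three regular modules. Let $\cL$ and $\cR$ be the left and right bracketed products. We now write all three actions on the left, with subscripts. Call $\pi\colon E_{i+1}M\to E_iM$ \emph{admissible} if it satisfies \eqref{wall}. In the present notation this says that $\pi$ commutes with $R$ and that $E_i\pi\circ E_{i+1}\pi$ anticommutes with $s$.

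\emph{Step 1: the categories.} Use the forgetful functor $\cR\to\cD$, and the forgetful functor $\cL\to\cD$ shifted by $[n_3]$. By the Barr--Beck--Lurie theorem, they identify $\cR$ and $\cL$ with modules over algebras in $\cD$ whose underlying objects are
\[
\bigoplus_nF_1^n\boxtimes_{W_n}\sE_{23}^nT_{23},\qquad\bigoplus_n\sF_{12}^nT_{12}\boxtimes_{W_n}E_3^n.
\]
These are discrete by Lemmas~\ref{cups}(a) and~\ref{koszul}(a) and their mirror images. So it suffices to identify their categories of discrete modules, compatibly with the forgetful functors and the right actions.

A discrete object of $\cR$ consists of a discrete $M\in\cD$, an admissible $\pi'\colon E_3M\to E_2M$, and a map of $T_{23}$-modules $\sE_{23}M\to E_1M$ satisfying \eqref{wall}. By Lemma~\ref{adj}, a discrete object of $\cL$ consists of $M$, an admissible $\pi\colon E_2M\to E_1M$, and a map of $T_{12}$-modules $E_3M\to\sK_{12}M$ satisfying \eqref{wall}. By \eqref{structure} and Lemma~\ref{koszul}(b), each amounts to a pair of admissible maps $\pi,\pi'$ with
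\[
\pi\circ\pi'=0,\qquad E_2\pi\circ s\circ E_2\pi'=\pm E_1\pi'\circ E_3\pi\colon E_2E_3M\to E_1E_2M,
\]
where $s$ acts on $E_2E_2$. The sign is $+$ for $\cR$ and $-$ for $\cL$. Replacing $\pi'$ by $(-1)^{n_1}\pi'$ changes this sign and preserves the other conditions. This identifies $\cL$ with $\cR$.

\emph{Step 2: the actions.} Let $M$ be discrete. By \eqref{cone}, the underlying objects of $\bE_\cL M$ and $\bE_\cR M$ both have the cohomology of the complex $E_3M\to E_2M\to E_1M$ in degrees $-2,-1,0$. In particular, $H^0$ is $\coker\pi$ in both cases, and $W_n$ acts on its $n$-th iterate through $E_1^n$.

We read off the structure maps of $\coker\pi$ from \eqref{kappa}. In both cases the new $\pi$ is induced by $s\circ E_1\pi$. For $\cR$, the new $\pi'$ is induced by $E_1\pi'$. For $\cL$, it is the composite
\[
\sE_{12}E_3M\to\sE_{12}\sK_{12}M\to\sK_{12}\sE_{12}M
\]
of $\sE_{12}\pi'$ with the map of Lemma~\ref{koszul}(c). So it is also induced by $E_1\pi'$, up to a sign that depends at most on $n_3$. Rescaling the components of $\coker\pi$ by suitable signs depending on $n_3$ removes this sign, and it commutes with $W_n$. Thus $H^0\bE_\cL\cong H^0\bE_\cR$, compatibly with $R$ and $s$.

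By Lemma~\ref{acyclic}, the bimodule $\bE_\cR^a$ has underlying object $\bigoplus_b\overline{E_1^aF_1^b}\boxtimes_{W_b}\sE_{23}^bT_{23}$, which is discrete by Lemma~\ref{cups}(a). The description of cohomology above and induction on $a$ show that $\bE_\cL^a$ is discrete as well. So the two actions are isomorphic in the homotopy category, and Lemma~\ref{lift} completes the proof.
\end{proof}

\section{Generalized cyclotomic quotients}

Let $f,g\in Z(A)_{\bar0}[u]$ be monic polynomials, and put $k=\deg g-\deg f$. We forget the $\Z$-grading unless $f$ and $g$ are homogeneous. We recall three weighted module categories from \cite[\S6]{BSW}, over the ground ring $\kk$.

The category $\cV(f)$ has central charge $-\deg f$. It is generated under $E$ by an object $v_f$ of weight zero with $Fv_f=0$, and $\End(E^nv_f)$ is the cyclotomic wreath product algebra $W_n^f(A)$. The category $\cV(g)^\vee$ has central charge $\deg g$. It is generated under $F$ by an object $v_g$ with $Ev_g=0$, and $\End(F^nv_g)=W_n^g(A^{\mathrm{op}})$. Finally, $\cH(f|g)$ is the quotient of $\cH_k$ by the left tensor ideal that imposes $f(x)=0$ on $E$ and sets the generating function of the counterclockwise bubbles with token $a$ equal to $\tr(a\,g(u)/f(u))$. By \cite[Lem.~6.2]{BSW}, this ideal also contains $g(x)$ on $F$.

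We first show that tensoring with $\cV(g)^\vee$ preserves the class of derived categories of ordinary module categories. The choice of generators follows the same idea as the passage to an abelian model in \cite{McM}.

\begin{theo}\label{tilting}
Let $\cP_0$ be an ordinary weighted module category, and put $\iota(v)=\sT(v\boxtimes v_g)$ for $v\in\cP_0$. Then $\iota$ is fully faithful, and $\bE^n\iota\cong\iota E^n$ compatibly with $W_n$. The objects $\mathbf X\iota(v)$, for words $X$, span an ordinary module category $\cP$, and
\[
D(\cP_0)\circledast D(\cV(g)^\vee)\simeq D(\cP).
\]
\end{theo}

\begin{proof}
Since $Ev_g=0$, the functors $U$ and $\sT$ are inverse equivalences on objects concentrated in weight $n_2=0$. On such objects $\kappa$ is invertible. This gives the claims about $\iota$.

The complex $\RHom(\iota v,\bF^p\bE^t\iota w)=\Hom_{\cP_0}(E^pv,E^tw)$ is discrete. By adjunction and \eqref{reorder}, so are all Hom complexes between the compact objects $\mathbf X\iota(v)$. By \eqref{triangles} and induction on $b$, the triangulated category that they generate contains $\sT(v\boxtimes F^bv_g)$ for all $v$ and $b$. So they generate the tensor product.
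\end{proof}

\begin{theo}\label{gcq}
For all $f$ and $g$, there is an equivalence of derived $\cH_k$-module categories
\[
D(\cH(f|g))\simeq D(\cV(f))\circledast D(\cV(g)^\vee).
\]
In particular, $D(\cH(f|g))$ has a semiorthogonal decomposition into the derived categories of the algebras $W_a^f(A)\otimes W_b^g(A^{\mathrm{op}})$, $a,b\ge0$.
\end{theo}

\begin{proof}
Apply Theorem~\ref{tilting} to $\cP_0=\cV(f)$, and put $v=\iota(v_f)$. Consider the functor $\Phi\colon\cH_k\to\cP$, $X\mapsto\mathbf Xv$. Its image generates $\cP$ under sums and summands. We have $\End(\bE^nv)=W_n^f(A)$, and $\Phi$ kills $f(x)$ on $E$.

Since $\End(v)=\kk$, bubbles act on $v$ by scalars. The center of $A$ is dual to its cocenter \cite[Lem.~4.1]{BSW}. So the counterclockwise bubbles have generating function $\tr(a\,\mathbb O(u))$ for some $\mathbb O(u)\in u^k+u^{k-1}Z(A)_{\bar0}[\![u^{-1}]\!]$. A counterclockwise bubble labeled by $ax^jf(x)$ with $j\ge0$ acts by zero. This says that $\tilde g=\mathbb Of$ is a polynomial. It is monic of the same degree as $g$.

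Thus $\Phi$ factors through $\cH(f|\tilde g)$, so $\tilde g(x)$ kills $\bF v$. By \eqref{cone}, $U\bF v=v_f\boxtimes Fv_g[-1]$, compatibly with $R$. Since $\End(Fv_g)=A^{\mathrm{op}}[x]/(g)$, we get $\tilde g=g$.

By (H4), the endomorphism algebra of $E^n$ in $\cH(f|g)$ is a quotient of $W_n^f(A)$. So the induced functor $\cH(f|g)\to\cP$ is bijective on the spaces $\Hom(E^p,E^t)=\Hom(\one,F^pE^t)$. By adjunction and \eqref{reorder}, it is fully faithful. The last assertion is Theorem~\ref{properties}(a).
\end{proof}

\begin{rem}
Theorem~\ref{tilting} can be iterated, and its proof shows that $\cP$ has finite-dimensional morphism spaces whenever $\cP_0$ does. So the $r$-th tensor power of the categorified Fock space $\cV(u)^\vee$ is the derived category of an ordinary graded $\cH_r$-module category with finite-dimensional morphism spaces. This applies in particular to zigzag algebras. We expect these categories to be described by quotients of the algebras of \cite{Mor}, but we have not proved this.
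\end{rem}

\end{document}
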